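\documentclass{amsart}
\usepackage{amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{qst}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\SOr}{\mathrm{SO}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\alt}{\mathfrak{A}}
\newcommand{\cyc}{\mathfrak{C}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\Hn}{\mathrm{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\pr}{\mathrm{pr}}

\title[Separating invariants of reflection-rotation groups]{Separating invariants of finite groups generated by\\ reflections and rotations}
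\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a finite subgroup of $\Or_n$ whose orbits in $\R^n$ are separated by $n$ invariant polynomials is generated by reflections and rotations. We prove the converse for all groups that avoid a finite list of exceptional constituents in dimensions five to eight. In particular, the two properties are equivalent for $n\leq4$ and for irreducible groups with $n\geq9$. The polynomials we construct map the orbit space homeomorphically onto $\R^n$ or onto a half space.
\end{abstract}
\maketitle

\section{Introduction}

An orthogonal transformation is a \emph{reflection} if it fixes a subspace of codimension exactly one, and a \emph{rotation} if it fixes a subspace of codimension exactly two. Finite groups generated by rotations are called \emph{rotation groups}, and finite groups generated by transformations of both kinds are called \emph{reflection-rotation groups}. They were classified by Lange and Mikha\^ilova \cite{LM}. A set of invariant polynomials of a finite linear group is \emph{separating} if any two orbits are distinguished by one of its members. In dimension $n$ such a set has at least $n$ elements.

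Over the complex numbers it is known when this bound is attained. The invariants of a unitary reflection group are generated by $n$ polynomials by the theorem of Chevalley, Shephard and Todd, and Dufresne \cite{Duf} showed that no other finite group has a separating set of size $n$. Dufresne's theorem fails over the real numbers, already in the plane (cf.\ \cite{Kem}). For example, $\mathrm{Re}\,z^m$ and $\mathrm{Im}\,z^m$ separate the orbits of a cyclic rotation group.

The real counterpart of Chevalley's theorem has so far been topological. Mikha\^ilova \cite{Mik} proved for many rotation groups $G$ that $\R^n/G$ is homeomorphic to $\R^n$. Lange \cite{Lan} proved that $\R^n/G$ is a piecewise linear manifold with boundary precisely if $G$ is a reflection-rotation group. For unitary reflection groups the homeomorphism is given by polynomials. In the other cases it is obtained by gluing fundamental domains or from the Poincar\'e conjecture, and this gives no information on invariants.

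In this paper we show that the homeomorphism can almost always be chosen polynomial, and that only reflection-rotation groups have $n$ real separating invariants. The result seems to be new even for the alternating group $\alt_n$ acting on $\R^n$, for which we obtain explicit formulas (cf.\ Remark \ref{rem:alt}). We fall short of a complete characterization: the existence of $n$ separating invariants remains open for groups with certain exceptional constituents in dimensions five to eight. These are discussed in the last section.

\section{Notations}\label{sec:not}

Throughout, $V$ is a Euclidean space of dimension $n$ and $\R[V]$ is its algebra of polynomial functions. For a subspace $B$ we write $\pr_B$ for the orthogonal projection and $I_B$ for the ideal of $B$. We regard $\R[B]$ as a subalgebra of $\R[V]$ via $\pr_B$. If $V=V_1\oplus\dots\oplus V_k$ is a decomposition into irreducible representations of a finite group $G<\Or(V)$, the images $G_i<\Or(V_i)$ are the \emph{irreducible components} of $G$.

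Groups are named as in \cite{LM}, and statements from that paper are numbered as in its preprint version of September 2015. Thus $W$ is a real reflection group and $W^+$ its orientation preserving subgroup. For $W$ of type $\A_5$ or $\mathrm{E}_6$, the groups $W^*$ and $W^\times$ are obtained from $W^+$ and $W$ by adjoining the rotation induced by the diagram automorphism. The monomial groups $M_5$, $M_5^\times$, $M^\times(\mathrm{D}_n)$ and the imprimitive groups $G^*(km,k,l)$, $G^\times(km,k,l)$ are defined in \cite[Sections 4.4, 4.5]{LM}; we recall what we need in Section \ref{sub:ext}. If $\varphi:W\to W'$ is an isomorphism of reflection groups that maps reflections to reflections, its graph is a rotation group $\Delta_\varphi(W\times W')$.

\section{Strategy and Results}

The necessary condition does not depend on any classification.

\begin{theorem}\label{thm:nec}
Let $G<\Or_n$ be a finite group whose orbits in $\R^n$ are separated by $n$ invariant polynomials. Then $G$ and all its isotropy groups are reflection-rotation groups.
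\end{theorem}

\begin{definition}\label{dfn:exc}
A reflection-rotation group is \emph{exceptional} if one of the following holds.
\begin{enumerate}
\item It has an irreducible component of dimension at least five that is neither a unitary reflection group nor one of the groups
\[
W,\ W^+,\ W^*,\ W^\times,\ G^*(km,k,l),\ G^\times(km,k,l),\ M^\times(\mathrm{D}_n),\ M_5,\ M_5^\times .
\]
\item It has a direct factor $\Delta_\varphi(W\times W)$, acting on an orthogonal summand, where $W$ has type $\Hn_3$ or $\Hn_4$ and $\varphi$ is not induced by an isometry.
\end{enumerate}
\end{definition}

By \cite[Theorems 1 and 2]{LM} only finitely many components occur in $(i)$, and they have dimension at most eight (see also Remark \ref{rem:S5}).

\begin{theorem}\label{thm:suf}
Let $G<\Or_n$ be a reflection-rotation group that is not exceptional. Then there are $n$ invariant polynomials that induce a homeomorphism from $\R^n/G$ onto $\R^n$ if $G$ contains no reflection, and onto $\R^{n-1}\times\R_{\geq0}$ otherwise.
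\end{theorem}

\begin{corollary}
Let $G<\Or_n$ be finite. Suppose that $n\leq4$, or that every irreducible component of $G$ has dimension at most two or at least nine. Then the orbits of $G$ are separated by $n$ invariant polynomials if and only if $G$ is generated by reflections and rotations.
\end{corollary}

To prove Theorem \ref{thm:suf} we divide out normal subgroups one after another. This scheme goes back to Mikha\^ilova \cite{Mik}, and its piecewise linear form is the linearization principle of Lange \cite{Lan}. We need it in the following form.

\begin{definition}
Let $K<\Or(V)$ be a finite group and let $N\triangleleft K$ be a rotation group, possibly trivial. A \emph{linearization} of $(N,K)$ is a $K$-equivariant polynomial map $P:V\to V'$ to an orthogonal representation of $K/N$ that induces a homeomorphism $V/N\to V'$.
\end{definition}

The work lies in the construction of linearizations, for which we have two methods. The first one is explicit. For a reflection group $W$ with positive roots $R_+$ we set
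\[
J(x)=\prod_{\alpha\in R_+}(\alpha,x),\qquad Df=\sum_{\alpha\in R_+}\frac{(\alpha,\nabla f)}{(\alpha,x)}\quad\text{for } f\in\R[V]^W .
\]

\begin{theorem}\label{thm:flow}
Let $W<\Or(V)$ be a reflection group without nonzero fixed vectors. Then the kernel of $D$ is generated by homogeneous polynomials $u_2,\dots,u_n$. The maps $(u_2,\dots,u_n,J)$ and $(u_2,\dots,u_n,J^2)$ induce homeomorphisms
\[
V/W^+\to\R^n\qquad\text{and}\qquad V/W\to\R^{n-1}\times\R_{\geq0}.
\]
If a finite group $K>W^+$ normalizes $W$, then the $u_i$ can be chosen such that the first map is a linearization of $(W^+,K)$.
\end{theorem}

The second method is an approximation argument and does not use the classification. The piecewise linear analogue of its conclusion is contained in \cite{Lan}, where it is likewise derived from the equivariant Poincar\'e conjecture.

\begin{theorem}\label{thm:low}
If $n\leq4$, then every pair $(N,K)$ has a linearization.
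\end{theorem}

Theorems \ref{thm:flow} and \ref{thm:low} are proved in Sections \ref{sec:ex} and \ref{sec:low}. In Section \ref{sec:gen} we combine them with the structure theory of \cite{LM} to obtain Theorem \ref{thm:suf}. Theorem \ref{thm:nec} is proved in Section \ref{sec:nec}.

\section{Examples and properties}\label{sec:ex}

\subsection{Linearizations}

\begin{lemma}\label{lem:stage}
Let $P:V\to V'$ be a linearization of $(N,K)$.
\begin{enumerate}
\item The group $K/N$ acts faithfully on $V'$. Reflections in $K$ act as reflections, and rotations act as rotations or trivially.
\item For $N<M<K$ the map $P$ induces a homeomorphism $V/M\to V'/(M/N)$. In particular, if $M\triangleleft K$ is a rotation group and $P'$ is a linearization of $(M/N,K/N)$, then $P'\circ P$ is a linearization of $(M,K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $g\in K$ acts trivially on $V/N$, then $V$ is the union of the subspaces $\ker(g-h)$, $h\in N$, and hence $g\in N$. Since $P$ is polynomial with finite fibers, it maps the fixed subspace of $g$ onto a semialgebraic set of the same dimension. Hence the fixed subspace of $g$ in $V'$ is at least as large as the one in $V$. The points with trivial isotropy in $N$ form a connected $K$-invariant set on which $P$ is a local homeomorphism. So $P$ preserves or reverses the orientation on this whole set, and $g$ has the same determinant on $V$ and on $V'$. This proves $(i)$. Claim $(ii)$ is immediate.
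\end{proof}

\subsection{Cyclic groups and unitary reflection groups}\label{sub:unit}
The map $z\mapsto z^m$ is equivariant with respect to a homomorphism $\Or_2\to\Or_2$ with kernel $\cyc_m$. It therefore linearizes $(\cyc_m,K)$ for every finite $K<\Or_2$ containing $\cyc_m$. For a unitary reflection group $G<\mathrm{U}_l$, the basic invariants induce a homeomorphism $\C^l/G\to\C^l$ (cf.\ \cite[Chapt.~3]{LT}). Their real and imaginary parts form a linearization of $(G,G)$.

\subsection{Real reflection groups}
On a chamber, $D$ is the derivative along the vector field $\nabla\log J$. This field is known as the freezing limit of the radial Dunkl process, and its integral curves starting on the boundary of the chamber have been studied for the classical types by Voit and Woerner \cite{VW}. We use its first integrals as coordinates.

\begin{proof}[Proof of Theorem \ref{thm:flow}]
For invariant $f$, the polynomial $(\alpha,\nabla f)$ changes its sign under the reflection in $\alpha^\perp$, so it is divisible by $(\alpha,x)$. Hence $D$ is a derivation of $\R[V]^W$ that lowers degrees by two. Set $r=|R_+|$ and $t=|x|^2/(2r)$. Then $Dt=1$. Since there are no linear invariants, $t$ is part of a system $t,f_2,\dots,f_n$ of basic invariants. The homogeneous polynomials
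\[
u_i=\sum_{j\geq0}\frac{(-t)^j}{j!}D^jf_i
\]
satisfy $Du_i=0$ and are congruent to $f_i$ modulo $t$. So $t,u_2,\dots,u_n$ are basic invariants as well. In these coordinates $D=\partial/\partial t$, and thus $\ker D=\R[u_2,\dots,u_n]$.

Let $C$ be the open chamber on which all positive roots are positive. The map $\Phi=(t,u)$ sends $\overline C$ homeomorphically onto the closed set $\Omega=\Phi(V)$. Its Jacobian determinant is a nonzero multiple of $J$, so $\Omega^\circ=\Phi(C)$ is open in $\R^n$ (cf.\ \cite[Chapt.~3]{Hum}). Write $J^2=\Delta(t,u)$ with a weighted homogeneous polynomial $\Delta$. Then $\Omega^\circ$ is the subset of $\Omega$ on which $\Delta>0$.

The field $\xi=\nabla\log J$ on $C$ is mapped to $\partial/\partial t$ by $\Phi$. Along its integral curves $J$ increases and $|x|^2$ grows linearly, so they stay in $C$ for all positive times. Hence $\Omega^\circ$ is invariant under the translations $t\mapsto t+s$, $s\geq0$, and $\Delta$ increases under them. By continuity, $\Omega$ is invariant under these translations too, and $\Delta$ does not decrease under them on $\Omega$.

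At a maximum $x_0$ of $J$ on the unit sphere in $C$, the vector $\xi(x_0)$ is a positive multiple of $x_0$. So the integral curve through $x_0$ runs along a ray. The $u_i$ are constant on this curve and homogeneous of positive degree, and therefore $u(x_0)=0$. This has two consequences. First, $\Delta(t,0)=ct^r$ with $c>0$, so that by homogeneity $\Delta(\cdot,u)$ has degree $r$ and leading coefficient $c$ for every $u$. Second, the open set $\Omega^\circ$ meets all lines $\R\times\{u\}$ with small $u$, and by homogeneity it meets all of them.

It follows that $\Omega$ intersects each line $\R\times\{u\}$ in a closed half line, on which $\Delta$ is strictly increasing and unbounded. The endpoint does not belong to the open set $\Omega^\circ$, so $\Delta$ vanishes there. Consequently, $(u,J^2)$ maps $V/W$ bijectively onto $\R^{n-1}\times\R_{\geq0}$. A $W$-orbit is a single $W^+$-orbit if $J$ vanishes on it. Otherwise it consists of two $W^+$-orbits, which are distinguished by the sign of $J$. Hence $(u,J)$ maps $V/W^+$ bijectively onto $\R^n$. Both maps have homogeneous components whose only common zero is the origin. They are therefore proper and induce homeomorphisms.

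Finally, the group $K$ commutes with $D$ and preserves the line $\R J$. Let $\mathfrak m$ be the ideal of positive degree elements of $\ker D$, and choose the $u_i$ as a homogeneous basis of a graded $K$-invariant complement of $\mathfrak m^2$ in $\mathfrak m$. The above argument applies to this choice, and $(u,J)$ is now equivariant.
\end{proof}

\begin{remark}\label{rem:alt}
For $\sym_m$ acting on the hyperplane $\sum x_i=0$ in $\R^m$, the flow of $\xi$ is the backward heat flow of the polynomial $p(z)=\prod(z-x_i)$. With $t=|x|^2/(m(m-1))$, the polynomial $\exp(\frac t2\partial_z^2)\,p$ has no terms of degree $m-1$ and $m-2$. Its $m-2$ lower coefficients together with $\prod_{i<j}(x_i-x_j)$ separate the real orbits of $\alt_m$. Over $\C$ no set of $m-1$ invariants does so for $m\geq3$, by Dufresne's theorem.
\end{remark}

For the group $W$ of all sign changes in $\R^l$, the linearization of $W^+$ is
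\begin{equation}\label{eq:signs}
y\longmapsto\Big(\big(y_j^2-|y|^2/l\big)_{j=1,\dots,l}\,,\ y_1\cdots y_l\Big)\in U\oplus\R ,
\end{equation}
where $U$ is the reflection representation of $\sym_l$. Permutations act only on $U$, and sign changes act only on $\R$.

\subsection{Extensions and imprimitive groups}\label{sub:ext}

\begin{lemma}\label{lem:ext}
The pairs $(W^*,W^\times)$ for $W$ of type $\A_5$ or $\mathrm{E}_6$ and the pair $(M_5,M_5^\times)$ have linearizations.
\end{lemma}

\begin{proof}
In the first case we apply Theorem \ref{thm:flow} to $(W^+,W^\times)$. By Lemma \ref{lem:stage}, the normal subgroup $W^*/W^+$ of $W^\times/W^+$ then acts as the group generated by a rotation of order two. Its plane is invariant under $W^\times$, and we apply $z\mapsto z^2$ in this plane.

The groups $M_5$ and $M_5^\times$ are extensions of the groups of even and of all sign changes in $\R^5$ by a subgroup of $\sym_5$. After applying \eqref{eq:signs}, the group $M_5$ acts as a rotation group on the four-dimensional space $U$ and trivially on $\R$. The claim now follows from Theorem \ref{thm:low}, whose proof is independent of this lemma.
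\end{proof}

Let $k\in\{1,2\}$, and let $K=W(\mathrm{I}_2(km))\wr\sym_l$ act on $\C^l$. Here $W(\mathrm{I}_2(km))$ is generated by complex conjugation and the $km$-th roots of unity. The group $G^*(km,k,l)$ consists of the elements of $K$ whose $l$ dihedral entries have their product in $\cyc_m$. It is normal in $K$. The group $K$ contains $G^\times(km,k,l)$, and for $k=2$ it equals $G^\times(2m,1,l)$.

\begin{lemma}\label{lem:imp}
The pair $(G^*(km,k,l),K)$ has a linearization.
\end{lemma}

\begin{proof}
We first divide out $\cyc_m^l$ by passing to the coordinates $x_j+iy_j=z_j^m$. For $k=1$, the group $K$ then acts by simultaneous permutations of $x$ and $y$ and by sign changes of $y$. For $k=2$, there are in addition independent sign changes of $x$. In both cases $G^*(km,k,l)$ acts as the subgroup with an even number of sign changes in $x$ and in $y$.

Next we apply \eqref{eq:signs} to $y$. For $k=2$ we also apply it to $x$, while for $k=1$ we decompose the space of the $x$ linearly as $U\oplus\R$. We arrive at $(U\otimes\C)\oplus\R^2$. The group $K$ acts as the product of $\sym_l$ on the first summand and a group of sign changes on the second, and $G^*(km,k,l)$ acts as $\sym_l$. It remains to apply the basic invariants of the unitary reflection group $\sym_l$ on $U\otimes\C$.
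\end{proof}

\section{Rotation groups in low dimensions}\label{sec:low}

In this section we prove Theorem \ref{thm:low}. For $n\leq2$ it follows from Section \ref{sub:unit}, and for trivial $N$ it is obvious. So let $n\in\{3,4\}$ and let $N$ be nontrivial. After enlarging $K$ we can assume that $-\mathrm{id}\in K$. We equip
\[
X=(V\setminus\{0\})/N
\]
with a $C^1$ structure, show that sufficiently many invariant polynomials are $C^1$ functions on $X$, and use them to approximate a diffeomorphism.

\subsection{Admissible polynomials}
An \emph{axis} is the fixed subspace of a rotation in $N$. For $n=4$, a \emph{vertex line} is a line that is the intersection of two axes. The space $V$, the axes and the vertex lines are called \emph{flats}. The pointwise stabilizer of a flat $B$ in $N$ is denoted by $N_B$. All nontrivial elements of $\SOr_2$ and $\SOr_3$ are rotations. Hence the isotropy group of a point $x\neq0$ is $N_{B(x)}$, where $B(x)$ is the smallest flat containing $x$.

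To each flat $B\neq V$ we attach a polynomial map $P_B$ on $B^\perp$ with homogeneous components.
\begin{enumerate}
\item For an axis $A$ we set $P_A=w^{m_A}$, where $w$ is an isometric complex coordinate on $A^\perp$ and $m_A=|N_A|$.
\item For a vertex line $\ell$ we take the map provided by the three-dimensional case of Proposition \ref{prp:low} below, applied to $N_\ell$ and the stabilizer of $\ell$ in $K$ acting on $\ell^\perp$. We choose it for one line in each $K$-orbit and transport it to the other lines by $K$.
\end{enumerate}
So the whole construction is carried out for $n=3$ first and then for $n=4$.

Let $d_B$ be the largest degree of a component of $P_B$. Set $\kappa_B=(\pr_B,P_B\circ\pr_{B^\perp})$ and $\kappa_V=\mathrm{id}$. Near a point $x$ with $B(x)=B$, the map $\kappa_B$ is a chart of $X$. These charts are $C^1$-compatible, because $P_B$ is a $C^1$ diffeomorphism away from the origin of $B^\perp/N_B$. They define our $C^1$ structure. The group $K$ and the positive scalars act linearly in these charts.

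Let $\cR_B\subset\R[V]$ be the subalgebra generated by the components of $\kappa_B$.

\begin{definition}
A polynomial is \emph{admissible along} a flat $B\neq V$ if it lies in $\cR_B+I_B^{d_B+1}$. It is \emph{admissible} if this holds for all flats $B\neq V$.
\end{definition}

The admissible $N$-invariant polynomials form a graded algebra $\cA=\bigoplus\cA_d$ on which $K$ acts. Expanding $f=\sum c_{\alpha\beta}w^\alpha\overline w^\beta$ with $c_{\alpha\beta}\in\C[A]$, we see that $f$ is admissible along an axis $A$ precisely if
\begin{equation}\label{eq:bad}
c_{\alpha\beta}=0\quad\text{for } 0<\alpha+\beta\leq m_A,\ (\alpha,\beta)\notin\{(m_A,0),(0,m_A)\}.
\end{equation}
Theorem \ref{thm:low} is contained in the following statement.

\begin{proposition}\label{prp:low}
There is a linearization $P:V\to V'$ of $(N,K)$ whose components are homogeneous elements of $\cA$ and which induces a $C^1$ diffeomorphism $X\to V'\setminus\{0\}$.
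\end{proposition}

Note that for a vertex line $\ell$ the elements of $\cR_\ell$ are admissible along all axes containing $\ell$, by the three-dimensional case of the proposition.

\begin{lemma}\label{lem:C1}
Every $f\in\cA$ is a $C^1$ function on $X$. If $B=B(x)\neq V$ and $f\equiv f_0$ modulo $I_B^{d_B+1}$ with $f_0\in\cR_B$, then $f$ and $f_0$ have the same value and differential at $x$ in the chart $\kappa_B$.
\end{lemma}

\begin{proof}
We treat axes first and vertex lines afterwards. The difference $f-f_0$ is $N_B$-invariant, and it is admissible along the axes properly containing $B$. Both conditions are compatible with the decomposition $\R[V]=\R[B]\otimes\R[B^\perp]$ and with the grading of $\R[B^\perp]$. So $f-f_0$ is a sum of products $a\rho$, where $a\in\R[B]$ and where $\rho\in\R[B^\perp]$ satisfies the same conditions and is homogeneous of some degree $j>d_B$.

Write $\rho=\overline\rho\circ P_B$. The continuous function $\overline\rho$ is $C^1$ away from the origin. This is clear if $B$ is an axis, and for a vertex line it follows from the case of axes. Let $\Lambda_\lambda$ be the diagonal matrix with entries $\lambda^{d_i}$, where the $d_i$ are the degrees of the components of $P_B$. Then $\overline\rho(\Lambda_\lambda v)=\lambda^j\overline\rho(v)$, and hence
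\[
(\partial_i\overline\rho)(\Lambda_\lambda v)=\lambda^{j-d_i}(\partial_i\overline\rho)(v).
\]
As $j>d_i$, all partial derivatives tend to zero at the origin. So $\overline\rho$ is $C^1$, and it vanishes at the origin together with its differential.
\end{proof}

\subsection{Interpolation}
Fix an integer $M$ larger than all $d_B$.

\begin{lemma}\label{lem:extend}
For every flat $B$ there are a homogeneous polynomial $q_B\in\R[B]$ of even degree and a linear map $E_B$ from $\cR_B$ to the admissible polynomials with the following properties.
\begin{enumerate}
\item The polynomial $q_B$ is positive at all points $x$ with $B(x)=B$ and vanishes on the flats properly contained in $B$.
\item The map $E_B$ raises degrees by $\deg q_B$, and $E_B(f)\equiv q_Bf$ modulo $I_B^M$.
\item We have $E_B(f)\in I_{B'}^M$ for every flat $B'$ that does not contain $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
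Let $\lambda_B\in\R[B]$ be the product of the squared distances to the subspaces $B\cap B'$, where $B'\not\supset B$ is a flat. If $B$ is an axis containing a vertex line, we use only the vertex lines in $B$ for this product; their union contains all the subspaces $B\cap B'$. In either case $\lambda_B$ vanishes on the complexification of every $B\cap B'$. By the Nullstellensatz, for each $L\geq M$ a power $\lambda_B^e$ lies in the homogeneous ideal $I_B^L+\bigcap_{B'}I_{B'}^L$. So there is a homogeneous polynomial
\[
Q_B\in\bigcap_{B'\not\supset B}I_{B'}^L\qquad\text{with}\qquad Q_B\equiv q_B:=\lambda_B^e\mod I_B^L .
\]
If $B$ is $V$ or an axis, we take $L=M$ and $E_B(f)=Q_Bf$. All claims are then clear.

Now let $B=\ell$ be a vertex line. We choose $L\geq M$ such that $L\geq m_A+\deg q_A$ for all axes $A$. The polynomial $Q_\ell f$ has all required properties, except that it may fail to be admissible along the axes $A\supset\ell$. For such an axis let $c_{\alpha\beta}$ be one of the coefficients of $Q_\ell f$ occurring in \eqref{eq:bad}. Modulo $I_\ell^L$, the polynomial $Q_\ell f$ agrees with $q_\ell f\in\cR_\ell$, which is admissible along $A$. Moreover, $Q_\ell f\in I_{\ell'}^L$ for all other vertex lines $\ell'$. Hence $c_{\alpha\beta}$ vanishes to order at least $L-m_A$ on every vertex line in the plane $A$. Since $q_A$ is a product of linear forms defining these lines, it divides $c_{\alpha\beta}$. We set
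\[
E_\ell(f)=Q_\ell f-\sum_{A\supset\ell}Q_A\sum_{\alpha,\beta}\frac{c_{\alpha\beta}}{q_A}\,w^\alpha\overline w^\beta ,
\]
where the inner sum runs over the indices in \eqref{eq:bad}. This is a real polynomial. The summand belonging to $A$ removes the unwanted coefficients along $A$, and it vanishes to order $M$ on all other axes and on all vertex lines. The claims follow.
\end{proof}

\begin{lemma}\label{lem:sep}
The algebra $\cA$ separates the points of $X$, and its differentials span every cotangent space of $X$. For every sufficiently large even $d$ there is a $K$-invariant $e_d\in\cA_d$ that is positive on $V\setminus\{0\}$.
\end{lemma}

\begin{proof}
For $f\in\cR_B$ set $S_B(f)=\sum_{g\in N}E_B(f)\circ g\in\cA$. Distinct flats of the same dimension do not contain each other, so
\[
S_B(f)\equiv\sum_{g\in N,\ gB=B}(q_Bf)\circ g\mod I_B^M ,
\]
and the right hand side lies in $\cR_B$. Let $B=B(x)$, and take $f=a+\sum b_iP_{B,i}$ with $a,b_i\in\R[B]$ vanishing to second order at the points of $Nx\cap B$ other than $x$. By Lemma \ref{lem:C1}, the $1$-jet of $S_B(f)$ at $x$ in the chart $\kappa_B$ is that of $|N_B|\,q_Bf$. Since $q_B(x)>0$, it can be prescribed arbitrarily.

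Next, for $a\in\R[B]$ and every point $y\neq0$ with $\dim B(y)\leq\dim B$, Lemma \ref{lem:extend} gives
\begin{equation}\label{eq:values}
S_B(a)(y)=\sum_{g\in N,\ gy\in B}q_B(gy)\,a(gy).
\end{equation}
Suppose that $x$ and $x'$ lie in different orbits and that $\dim B(x')\leq\dim B(x)$. Set $B=B(x)$, and choose $a$ equal to one at $x$ and zero at all other points of $(Nx\cup Nx')\cap B$. Then $S_B(a)$ separates $x$ and $x'$.

Finally, let $d$ be even and larger than all $\deg q_B$, and set $s_B=S_B(|\pr_B|^{d-\deg q_B})\in\cA_d$. By \eqref{eq:values}, the sum $\sigma_j$ of the $s_B$ over all flats of dimension $j$ vanishes on the flats of smaller dimension and is positive at the points $y$ with $\dim B(y)=j$. By compactness of the unit sphere, we can successively choose $c_j>0$ such that $\sum_{i\leq j}c_i\sigma_i$ is positive on all flats of dimension at most $j$, away from the origin. For $j=n$ we average over $K$ and obtain $e_d$.
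\end{proof}

\subsection{Approximation}

\begin{proof}[Proof of Proposition \ref{prp:low}]
Fix a large odd number $\delta$ and set
\[
e=e_{2\delta},\qquad Y=\{e=1\}\subset X,\qquad \cB=\bigoplus_{j\geq0}\cA_{j\delta}.
\]
As $e$ is positive and homogeneous, $Y$ is a compact $K$-invariant $C^1$ hypersurface, and scaling identifies $X$ with $\R_{>0}\times Y$. The manifold $Y$ is homeomorphic to $S^{n-1}/N$. It is simply connected by Armstrong's theorem \cite{Arm}, because $N$ is generated by elements with fixed points on $S^{n-1}$.

A $C^1$ action of a finite group on a closed manifold is $C^1$-equivalent to a smooth one \cite{Pal}. A smooth action of a finite group on a closed simply connected manifold of dimension two or three is smoothly equivalent to an orthogonal action on a sphere. In dimension two this follows from uniformization, and in dimension three from the Poincar\'e conjecture and \cite[Theorem E]{DL}. So there are an orthogonal representation $V'$ of $K/N$ and an equivariant $C^1$ diffeomorphism $\psi$ from $Y$ to the unit sphere $S(V')$.

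Let $h\in\cA$ be homogeneous. Since $\delta$ is odd, there is a large even $d$ such that $he_d\in\cB$. We also have $e_d^\delta\in\cB$, and
\[
h=(he_d)\,(e_d^\delta)^{-1/\delta}.
\]
Hence Lemma \ref{lem:sep} implies that $\cB$ separates points and tangent vectors of $Y$. By compactness, finitely many elements of $\cB$ embed $Y$ into a Euclidean space. By the Weierstrass theorem, $\cB$ is then dense in $C^1(Y)$. We approximate $\psi$ in the $C^1$ topology by a map $P_0$ with components in $\cB$. After averaging we can assume that $P_0$ is $K$-equivariant.

Let $V'=V'_+\oplus V'_-$ be the eigenspace decomposition for the central element $-\mathrm{id}\in K$. By equivariance, the $V'_+$-component of $P_0$ has only terms whose degree is an even multiple of $\delta$. The $V'_-$-component has only terms whose degree is an odd multiple of $\delta$. Multiplying these terms by powers of $e$, we obtain an equivariant map $P=(P_+,P_-)$ that agrees with $P_0$ on $Y$ and whose two parts are homogeneous of positive degrees $d_+$ and $d_-$.

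Set $\Lambda_\lambda=\mathrm{diag}(\lambda^{d_+},\lambda^{d_-})$. Then $P(\lambda x)=\Lambda_\lambda P(x)$, and $(\lambda,v)\mapsto\Lambda_\lambda v$ identifies $\R_{>0}\times S(V')$ with $V'\setminus\{0\}$. The composition of $P|_Y$ with the resulting projection to $S(V')$ is $C^1$-close to $\psi$. For a sufficiently good approximation it is therefore a diffeomorphism. Consequently, $P$ induces a $C^1$ diffeomorphism $X\to V'\setminus\{0\}$, and by homogeneity a homeomorphism $V/N\to V'$.
\end{proof}

\section{General reflection-rotation groups}\label{sec:gen}

Let $G<\Or(V)$ be a reflection-rotation group with irreducible components $G_i<\Or(V_i)$. Let $H_i\triangleleft G_i$ be generated by the rotations in $G$ that act trivially on all $V_j$ with $j\neq i$, and set $H=\prod H_i\triangleleft G$. We use the following consequences of \cite[Theorems 3 and 4, and Section 7]{LM}.

\begin{proposition}[Lange--Mikha\^ilova]\label{prp:LM}
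\leavevmode
\begin{enumerate}
\item Either $G_i=H_i$, or $G_i/H_i$ is a Coxeter group whose reflections are the cosets of the reflections in $G_i$. It has a component of type $\Hn_3$ or $\Hn_4$ only if $H_i$ is trivial.
\item Suppose that $G$ is not exceptional, that $\dim V_i\geq5$ and that $G_i\neq H_i$. Then $H_i$ is trivial, or $H_i=W^+$ for a reflection group $W$ without nonzero fixed vectors that is normalized by $G_i$, or $(H_i,G_i)$ is one of the pairs
\begin{gather*}
(W^*,W^\times),\qquad (M_5,M_5^\times),\\
(G^*(km,k,l),G^\times(km,k,l)),\qquad (G^*(2m,2,l),G^\times(2m,1,l)).
\end{gather*}
\item The group $G/H<\prod G_i/H_i$ is a direct product of subgroups supported on disjoint sets of irreducible Coxeter components. Each of them is a single component of type $\A_1$, the even subgroup of a product of components of type $\A_1$, or the graph of an isomorphism between two components that maps reflections to reflections.
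\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:suf}]
Every pair $(H_i,G_i)$ has a linearization $P_i:V_i\to V_i'$. For $\dim V_i\leq4$ this is Theorem \ref{thm:low}. For $\dim V_i\geq5$ it follows from Section \ref{sub:unit}, Theorem \ref{thm:flow} and Lemmas \ref{lem:ext} and \ref{lem:imp}. Here we use Definition \ref{dfn:exc} if $G_i=H_i$, and Proposition \ref{prp:LM}, $(ii)$ otherwise. If $H_i$ is trivial, we take the identity. The product of the $P_i$ is a linearization of $(H,G)$. By Lemma \ref{lem:stage}, it suffices to prove the theorem for $G/H$ acting on $V'=\bigoplus V_i'$.

By the same lemma, the reflections of the Coxeter group $G_i/H_i$ act as reflections on $V_i'$. They generate the group and are closed under conjugation, so they are all of its linear reflections. The irreducible components of a Coxeter group are determined by the commutation relations between its reflections. Hence they act as irreducible reflection groups on mutually orthogonal subspaces of $V_i'$. The factors of $G/H$ in Proposition \ref{prp:LM}, $(iii)$ therefore act on mutually orthogonal subspaces, and we can treat them separately.

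The single components of type $\A_1$ together form a reflection group, which is nontrivial precisely if $G$ contains a reflection. By Theorem \ref{thm:flow} its quotient is mapped onto a half space. The even subgroups of products of components of type $\A_1$ are handled by \eqref{eq:signs}.

It remains to consider a factor $\Delta_\varphi(W\times W')$ with irreducible $W$ and $W'$. If $W$ has rank at most two, then so has $W'$, and Theorem \ref{thm:low} applies. Otherwise we claim that $\varphi$ is induced by an isometry. For type $\Hn_3$ or $\Hn_4$ the factor is a direct factor of $G$ itself by Proposition \ref{prp:LM}, $(i)$, and the claim holds since $G$ is not exceptional. For all other types the labels $m_{ab}$ of the Coxeter diagram of $W$ are $2$, $3$ or $4$. So the images of the simple reflections under $\varphi$ have unit normals with inner products $\pm\cos(\pi/m_{ab})$. As the diagram is a tree, we can choose these normals such that their Gram matrix is that of the unit simple roots of $W$. They span the space of $W'$, because the corresponding reflections generate $W'$. This proves the claim. Hence the factor is conjugate to the complexification of $W$. This is a unitary reflection group, and Section \ref{sub:unit} applies.
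\end{proof}

\section{Groups with $n$ separating invariants}\label{sec:nec}

We use the standard facts that polynomial maps do not increase the dimension of semialgebraic sets, and that removing a closed semialgebraic subset of codimension at least two, respectively three, from a domain in $\R^n$ preserves connectedness, respectively the fundamental group.

\begin{proof}[Proof of Theorem \ref{thm:nec}]
Let $F:\R^n\to\R^n$ be an invariant polynomial map that separates the orbits of $G$.

We first consider a point $v$ whose isotropy group $Q=G_v$ contains no reflection. Let $B$ be an open ball around $v$ such that the $G$-translates of $\overline B$ are equal or disjoint. Then $F$ embeds $\overline B/Q$ into $\R^n$. Let $S\subset\overline B$ be the set of points with nontrivial isotropy. It has dimension at most $n-2$.

We claim that $F(B)$ is open. Let $O$ be an open ball around a point of $F(B)$ that misses $F(\partial B)$. The set $F(\overline B)$ intersects the connected set $O\setminus F(S)$ in a nonempty subset. This subset is closed by compactness and open by invariance of domain. So $F(\overline B)$ contains $O\setminus F(S)$, and hence $O$. This proves the claim.

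The domain $F(B)\cong B/Q$ is contractible. Let $Z\subset B$ be the set of points that are fixed by an element of $Q$ whose fixed subspace has codimension at least three. Then $(B\setminus Z)/Q\cong F(B)\setminus F(Z)$ is simply connected. Let $Q_0\triangleleft Q$ be generated by the rotations in $Q$. Every nontrivial element of $Q$ with a fixed point in $B\setminus Z$ is a rotation. Therefore $Q/Q_0$ acts freely on the connected space $(B\setminus Z)/Q_0$. As the quotient is simply connected, we obtain $Q=Q_0$.

Now let $x$ be an arbitrary point, for instance the origin. Let $W\triangleleft G_x$ be generated by the reflections in $G_x$, let $C$ be an open chamber of $W$, and let $Q$ be the stabilizer of $C$ in $G_x$. Then $G_x=W\rtimes Q$, and $Q$ contains no reflection. The barycenter $v_0$ of a $Q$-orbit in $C$ lies in $C$, and its isotropy group in $G_x$ is $Q$. So $Q=G_v$ for $v=x+\varepsilon v_0$ and small $\varepsilon>0$. By the first part $Q$ is generated by rotations, and thus $G_x$ is a reflection-rotation group.
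\end{proof}

\section{Exceptional groups}

The groups in Definition \ref{dfn:exc}, $(i)$ that are listed in \cite{LM} are
\[
R_5(\alt_5),\quad R_6(\mathrm{PSL}_2(7)),\quad M_7^p,\quad M_8^p,\quad L,
\]
and the monomial groups $M_j$ and $M_j^\times$ for $j=6,7,8$. The map \eqref{eq:signs} reduces these monomial groups to the first three groups of the list.

\begin{remark}\label{rem:S5}
One further group has to be added to the list in the preprint version of \cite{LM}. In the irreducible representation of $\sym_5$ for the partition $(3,2)$, a transposition has trace one and is thus a rotation of $\R^5$. The image is a rotation group that contains $R_5(\alt_5)$ with index two. It is exceptional in our sense, so it does not affect Theorem \ref{thm:suf}.
\end{remark}

Apart from the restriction on the number of types of flats, the proof of Proposition \ref{prp:low} uses the assumption $n\leq4$ only to identify the manifold $Y$ equivariantly with a linear sphere. The piecewise linear theorem of \cite{Lan} does not provide such an identification in higher dimensions, because the smooth structure and the action of $-\mathrm{id}$ both matter. The recent smoothing of nonnegatively curved polyhedral spaces by Bamler and Cabezas-Rivas (cf.\ the introduction of \cite{FLS}) suggests that Ricci flow could supply it, but we have not been able to carry this out. A positive answer to the following question would establish the converse of Theorem \ref{thm:nec} in all cases.

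\begin{qst}
Does every pair $(N,K)$ of a rotation group $N$ and a finite group $K\triangleright N$ have a linearization?
\end{qst}

\end{document}
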